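\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
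\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Existence of canonical connections]{Canonical connections for
conformally symplectic G--structures;\\ a complete existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Lie groups $G$ of conformally symplectic maps for
which first order $G$--structures carry a canonical compatible
connection. This happens if and only if the complexified Lie algebra of
$G$ has no non--zero ideal of nilpotent maps and no ideal which is the
full symplectic algebra of a subspace. The torsion then splits in the
way found by \v Cap and Sala\v c for parabolic almost conformally
symplectic structures.

This is deduced from a solution of the same problem for arbitrary
linear Lie groups. For algebraic groups we also decide when there is
any natural linear connection, compatible or not. This is the case
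exactly if the group can be enlarged to a reductive one with vanishing
first prolongation. The proofs are based on Luna's slice theorem.
\end{abstract}

\subjclass[2020]{Primary: 53C10, 53D15; Secondary: 53B05, 58A32, 14L24}
\keywords{almost conformally symplectic structure, natural connection,
first prolongation, normalization condition, slice theorem}

\maketitle

\section{Introduction}\label{1}

The starting point for this article is the work \cite{CS} of A.~\v Cap
and T.~Sala\v c. Each contact grading of a simple Lie algebra, type
$C_n$ excepted, gives a subgroup of a conformally symplectic group
$CSp(V)$. The corresponding first order structures are called
PACS--structures, and PCS--structures if the underlying almost
conformally symplectic structure is conformally symplectic. The main
result of \cite{CS}, Corollary 4.4, provides them with a canonical
connection and splits its torsion into two parts. These connections have
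recently been applied to cone structures in \cite{CN}. The proof uses
the ambient simple Lie algebra through Kostant's theorem. This raises
the question for exactly which subgroups of $CSp(V)$ such a result
holds.

A sufficient condition goes back to Bernard \cite{Bernard}, see also
\cite{MMV}. A linear group $G$ with Lie algebra $\g$ has a canonical
connection if the first prolongation $\g^{(1)}$ vanishes and the image
of the Spencer differential has an invariant complement. Sierra and
Vald\'es \cite{SV} gave an explicit complement if $\g$ is closed under
transposition. In the theory of functorial connections of Mu\~noz
Masqu\'e and Vald\'es \cite{MV}, the condition $\g^{(1)}=0$ is known to
be necessary, see also \cite{ES}. For completely reducible $\g$, the
problem is therefore settled by the classification of irreducible
linear Lie algebras with non--zero prolongation due to Cartan and to
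Kobayashi and Nagano \cite{KN}, and we claim no novelty for that case.
Without complete reducibility, Alekseevsky and Santi \cite{AS}
classified the subalgebras of $\fsp(4,\R)$ with vanishing prolongation.
We do not know of a structural description of the groups which admit
canonical connections, either in $CSp(V)$ or in $GL(V)$.

Our main result is Corollary \ref{main}, which gives such a description
for every Lie group $G$ with an infinitesimally injective homomorphism
to $CSp(V)$, where $\dim V\geq4$. There are exactly two obstructions to
a natural compatible connection. One is a non--zero ideal of $\g$
consisting of nilpotent maps. The other is an ideal of $\g_\C$ of the
form $\fsp(W)$ for a symplectic subspace $W\subset V_\C$, and this
accounts for the exclusion of type $C_n$ in \cite{CS}. If neither
occurs, the torsion can be normalized as in \cite{CS}, with one
additional component if $\g\subset\fsp(V)$. The group need not be
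connected, closed or completely reducible, and natural connections are
not assumed to be of finite order. We also strengthen the uniqueness
statement of \cite{CS}. By Proposition \ref{pacs}, PCS--structures have
only one natural compatible connection, whether or not a normalization
is imposed.

Behind this are two results on arbitrary linear groups. Theorem
\ref{compatible} and Proposition \ref{list} determine all groups in
$GL(V)$ with a natural compatible connection. Theorem \ref{arbitrary}
deals with connections which need not be compatible, such as the
Levi--Civita connection for a subgroup of $O(p,q)$. For algebraic $\g$,
one exists if and only if $\g$ lies in a completely reducible Lie
algebra which is normalized by $G$ and has zero prolongation. Examples
in Section \ref{4.4} show that this is strictly stronger than
$\g^{(1)}=0$, and that the characterization does not extend to all
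non--algebraic $\g$.

Section \ref{2} reduces the problem to the existence of an equivariant
linear map. We do not claim this reduction as new. According to
\cite{ESU}, the theory of functorial connections contains a
characterization of existence by a condition on $\g$, which we have not
been able to compare with ours. The essential step is Theorem
\ref{hull}, in which that linear map is degenerated to one with
reductive symmetry. The tool is Luna's slice theorem, in the form of the
Jordan decomposition of vectors used by Kac \cite{Kac}. Approximating
invariant tensors by invariants of a reductive overgroup is also in the
spirit of O'Sullivan's work \cite{OS}.

\section{Natural connections}\label{2}

\subsection{First order structures}\label{2.1}
Let $V$ be a real vector space of dimension $n$. By $\hat G$ we denote
either $GL(V)$ or, if $V$ carries a symplectic form $b$ and $n\geq4$,
the group $CSp(V)$ of linear automorphisms preserving the line $\R b$.
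We fix a Lie group $G$ and a homomorphism $G\to\hat G$ with injective
derivative, and view $\g$ as a subalgebra of $\hat\g$. A
\textit{$G$--structure} on $M$ is a principal $G$--bundle $\cP\to M$
with an equivariant, strictly horizontal form
$\theta\in\Omega^1(\cP,V)$. A linear connection on $TM$ is
\textit{compatible} if it comes from a principal connection on $\cP$.
If $G$ maps to $CSp(V)$, then $\R b$ induces a line bundle
$\ell\subset\Lambda^2T^*M$. This is called \textit{conformally
symplectic} if it is locally spanned by closed forms.

Put $E=V^*\otimes\gl(V)$ and $\cT=\Lambda^2V^*\otimes V$. The Spencer
differential is
$$
\partial:E\to\cT,\qquad \partial A(v,w)=A(v)w-A(w)v .
$$
Adding $A$ to a connection adds $\partial A$ to its torsion. The first
prolongation of a subalgebra $\fk\subset\gl(V)$ is
$\fk^{(1)}=\ker\partial\cap(V^*\otimes\fk)$. A \textit{normalization
condition} is a $G$--invariant complement to $\partial(V^*\otimes\g)$ in
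$\cT$.

For $U\subset V$ open and $u:U\to\hat G$ smooth, let $\cP_u$ be the
$G$--structure $U\times G$ with $\theta_{(x,g)}=g^{-1}u(x)\,dx$. A
$G$--structure is \textit{of class $\hat G$} if it is locally isomorphic
to structures of this form. Every $G$--structure is of class $GL(V)$. By
the Darboux theorem, it is of class $CSp(V)$ exactly if $\ell$ is
conformally symplectic. After an affine change of coordinates, any given
point corresponds to $0\in U$ with $u(0)=\id$.

\begin{definition}\label{def}
(1) A \textit{natural connection} of class $\hat G$ assigns a linear
connection on $TM$ to each $G$--structure of class $\hat G$, subject to
two conditions. The assignment commutes with pullback along local
isomorphisms of $G$--structures. If $u$ depends smoothly on finitely
many parameters, then the Christoffel symbols assigned to $\cP_u$ depend
smoothly on these parameters and the point.

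(2) A \textit{splitting} is a $G$--equivariant linear map
$\sigma:\cT\to E$ with $\sigma\partial A=A$ for all $A\in V^*\otimes\g$.
It is \textit{strict} if its values lie in $V^*\otimes\g$.
\end{definition}

A strict splitting exists if and only if $\g^{(1)}=0$ and there is a
normalization condition, the latter being $\ker\sigma$. Given any
splitting $\sigma$, choose a compatible connection $\nabla$ with torsion
$T$ and put
$$
\nabla^\sigma:=\nabla-\sigma(T).
$$
This does not depend on $\nabla$, so it defines a natural connection on
all $G$--structures. If $\sigma$ is strict, then $\nabla^\sigma$ is the
unique compatible connection with torsion in $\ker\sigma$.

\subsection{Linearization}\label{2.2}
Conversely, a splitting can be extracted from any natural connection by
differentiating at the flat structure.

\begin{prop}\label{linear}
If there is a natural connection of class $\hat G$, then there is a
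splitting $\sigma$, which is strict if the connection is compatible. If
in addition $\id\in\g$, then $\sigma$ can be chosen so that the given
connection equals $\nabla^\sigma$ on all structures of class $\hat G$.
\end{prop}
\begin{proof}
For $u$ defined near $0$, let $C(u)\in E$ be the Christoffel symbols at
$0$ of the connection assigned to $\cP_u$. Thus $\nabla_vw=C(u)(v)w$ at
$0$ for constant vector fields $v,w$. For $A\in\hat E:=V^*\otimes\hat\g$
write $e^A$ for the map $x\mapsto\exp(A(x))$. Let $r:\hat E\to E$ be the
derivative of $A\mapsto C(e^A)$ at $A=0$. The linear action of $g\in G$
on $V$ lifts to an isomorphism from $\cP_{e^A}$ to $\cP_{e^{g\cdot A}}$.
Hence $r$ is $G$--equivariant.

Let $u_t$ be any smooth family with $u_0\equiv\id$ and
$\frac{d}{dt}|_0u_t(x)=A(x)$. We claim that
\begin{equation}\label{first}
\tfrac{d}{dt}\big|_0C(u_t)=r(A).
\end{equation}
Near $(t,x)=(0,0)$ we can write $u_t=e^{tA}\exp(t^2c_t)$ with $c$ smooth
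and $\hat\g$--valued. The function $F(t,s)=C(e^{tA}\exp(sc_t))$ is
smooth, so $F(t,t^2)$ and $F(t,0)$ have the same derivative at $t=0$.
This proves \eqref{first}.

If $A\in V^*\otimes\g$, then $\cP_{e^A}$ is isomorphic to $\cP_{\id}$
over the identity of $V$, so $r(A)=0$. If $A\in\hat\g^{(1)}$, let
$\phi_t$ be the local flow of the vector field $x\mapsto\frac12A(x)x$.
This field has Jacobian $A(x)\in\hat\g$, so $D\phi_t$ has values in
$\hat G$ and $\frac{d}{dt}|_0D\phi_t(x)=A(x)$. Moreover, $\phi_t(0)=0$,
$D\phi_t(0)=\id$ and $\cP_{D\phi_t}=\phi_t^*\cP_{\id}$. The
transformation law for Christoffel symbols gives
$C(D\phi_t)=C(\id)+D^2\phi_t(0)$, and \eqref{first} yields $r(A)=A$.

Thus $A\mapsto A-r(A)$ vanishes on $\hat\g^{(1)}$ and equals
$\sigma\partial$ for an equivariant map $\sigma:\partial\hat E\to E$.
Extending by zero on a $\hat G$--invariant complement to
$\partial\hat E$, we get a splitting. If the connection is compatible,
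then its connection form in the frame $e^{-A}$ is $\g$--valued. At $0$
this form is $C(e^A)-A$. Hence $r(A)-A\in V^*\otimes\g$, and $\sigma$ is
strict.

Finally, assume that $\id\in\g$, and let $u(0)=\id$ and $A=Du(0)$. For
$t>0$, the pullback of $\cP_u$ under $x\mapsto tx$ is isomorphic to
$\cP_{u_t}$, where $u_t(x)=u(tx)$. So $C(u_t)=tC(u)$, and \eqref{first}
gives $C(u)=r(A)$. The compatible connection for which $u\,dx$ is
parallel has Christoffel symbols $A$ and torsion $\partial A$ at $0$.
Hence those of $\nabla^\sigma$ are $A-\sigma\partial A=r(A)$, too.
\end{proof}

In particular, the existence of a natural connection, or of a compatible
one, does not depend on the class $\hat G$. We omit the class from
existence statements.

\section{Groups which admit natural connections}\label{3}

\subsection{Completely reducible subalgebras}\label{3.1}
We write $X=X_s+X_n$ for the Jordan decomposition in $\gl(V)$. A
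subalgebra $\fk\subset\gl(V)$ acts completely reducibly on $V$ if and
only if it is reductive and its center consists of semisimple maps, see
\cite{Jacobson}. In that case $\fk$ is closed under Jordan
decomposition, it acts completely reducibly on all tensor spaces, and
its ideals are completely reducible. The following fact is standard.

\begin{lemma}\label{normalizer}
If $\fk\subset\hat\g$ is completely reducible, then its centralizer and
its normalizer in $\hat G$ are reductive algebraic groups.
\end{lemma}
\begin{proof}
Both groups are algebraic. Let $\mathfrak c$ and $\mathfrak n$ be their
Lie algebras. The trace form is non--degenerate on the completely
reducible $\fk$--module $\hat\g$, and hence on its space of invariants
$\mathfrak c$. Since $\fk$ acts trivially on $\mathfrak n/\fk$, we have
$\mathfrak n=\fk+\mathfrak c=[\fk,\fk]\oplus\mathfrak c$. The last sum
is orthogonal and $[\fk,\fk]$ is semisimple, so the trace form is
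non--degenerate on $\mathfrak n$. But the Lie algebra of the unipotent
radical of a linear algebraic group lies in the kernel of its trace
form.
\end{proof}

\subsection{Tools from invariant theory}\label{3.2}
Let $\bG$ be a complex reductive group and $\cW$ a rational
representation. Each orbit closure contains a unique closed orbit. A
vector is \textit{$\bG$--null} if this closed orbit is $\{0\}$. The null
vectors form a closed invariant cone. We use three published results.

\smallskip

(S) Suppose that $\bG w_0$ is closed. Then the stabilizer $\bH$ of $w_0$
is reductive. Let $S\subset\cW$ be an $\bH$--invariant complement to the
tangent space of the orbit at $w_0$, and $S_0\subset S$ the set of
$\bH$--null vectors. Then $[g,\nu]\mapsto g(w_0+\nu)$ is a bijection
from $\bG\times_\bH S_0$ onto the set of vectors whose orbit closure
contains $w_0$. This is the slice theorem \cite{Luna73}, restricted to
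one fiber of the quotient map.

(C) If $w$ is fixed by a reductive subgroup $\bL\subset\bG$, then
$\bG w$ is closed if and only if the orbit of $w$ under the centralizer
$Z_\bG(\bL)$ is closed, see \cite[\S3]{Luna75}.

(R) If $\bG$ is connected and $\bG$, $\cW$ and $w$ are defined over
$\R$, then the closed orbit in $\overline{\bG w}$ has a real point, see
\cite[\S4]{Kempf}.

\begin{lemma}\label{jordan}
In the situation of {\rm(R)}, one can write $w=w_0+\nu$ with $w_0$ real,
such that the stabilizer $\bH$ of $w_0$ is reductive and contains the
stabilizer of $w$, and $\nu$ is $\bH$--null.
\end{lemma}
\begin{proof}
Let $w_1$ be a real point of the closed orbit in $\overline{\bG w}$,
with stabilizer $\bH_1$. Averaging an $\bH_1$--equivariant projection
onto the tangent space of the orbit with its complex conjugate, we
obtain a complement $S$ defined over $\R$. By (S), $w=g(w_1+\nu_1)$ with
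$\nu_1\in S_0$, and the point $w_0:=gw_1$ is uniquely determined by $w$.
By this uniqueness, $w_0$ is fixed by complex conjugation and by the
stabilizer of $w$. Its stabilizer is $g\bH_1g^{-1}$, for which
$\nu=g\nu_1$ is null.
\end{proof}

\subsection{Passing to a reductive group}\label{3.3}
We now come to the key step. No assumption is made on the structure of
$\g$.

\begin{thm}\label{hull}
Suppose that $G$ admits a splitting. Then there is a completely
reducible subalgebra $\fk\subset\hat\g$ with $\fk^{(1)}=0$, which is
normalized by $G$ and contains all nilpotent elements of $\g$ as well as
$X_s$ for each $X\in\g$.
\end{thm}
\begin{proof}
Let $\bG$ be $GL(V_\C)$ or $CSp(V_\C)$, according to $\hat G$, and put
$\cW=\Hom(\cT,E)\otimes\C$. For $\tau\in\cW$ consider the linear
subspace
$$
\mathfrak f(\tau)=\{X\in\gl(V_\C):\ \tau\partial(\alpha\otimes X)
=\alpha\otimes X\text{ for all }\alpha\in V^*\}.
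$$
We have $\mathfrak f(g\tau)=\Ad(g)\mathfrak f(\tau)$ for $g\in\bG$, and
the relation $X\in\mathfrak f(\tau)$ is closed in the pair $(X,\tau)$.
A splitting is a real vector $\sigma\in\cW$ which is fixed by $G$ and
satisfies $\g\subset\mathfrak f(\sigma)$.

Write $\sigma=\sigma_0+\nu$ as in Lemma \ref{jordan}. Let $\bH$ be the
stabilizer of $\sigma_0$, let $\mathfrak h\subset\hat\g$ be the real
form of its Lie algebra, and put
$$
\fk:=\mathfrak h\cap\mathfrak f(\sigma_0).
$$
The space $\mathfrak f(\sigma_0)$ is $\bH$--invariant, and $\bH$
contains the image of $G$. So $\fk$ is an ideal of $\mathfrak h$
normalized by $G$. It is completely reducible because $\bH$ is
reductive. Since $\sigma_0\partial$ is the identity on $V^*\otimes\fk$,
we have $\fk^{(1)}=0$.

Take $X\in\g$. Put $X'=X$ if $X$ is nilpotent and $X'=X_s$ otherwise. We
have to show that $X'\in\fk$. The stabilizer of $\sigma$ is an algebraic
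subgroup of $\bH$ whose Lie algebra contains $X$. Hence $X_s$ and $X_n$
lie in $\mathfrak h$ and annihilate $\sigma$, $\sigma_0$ and $\nu$. It
remains to prove that $X'\in\mathfrak f(\sigma_0)$, which we do by two
degenerations.

Let $\mathbf T\subset\bH$ be the smallest torus whose Lie algebra
contains $X_s$. Its centralizer in $\bH$ is reductive, and the Lie
algebra of this centralizer contains $X_n$. By the Jacobson--Morozov
theorem, there is a homomorphism $\rho:SL(2,\C)\to Z_\bH(\mathbf T)$
whose derivative sends the standard raising operator to $X_n$. (We take
$\rho$ trivial if $X_n=0$.) Put
$\lambda(t)=\rho(\operatorname{diag}(t,t^{-1}))$, so that
$\Ad(\lambda(t))X=X_s+t^2X_n$. Since $X_n$ annihilates $\nu$, this
vector is a sum of highest weight vectors for $SL(2,\C)$. Hence
$$
\nu':=\lim_{t\to0}\lambda(t)\nu
$$
exists and is fixed by $SL(2,\C)$. It is also fixed by $\mathbf T$, and
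it is $\bH$--null. For $t\neq0$ we have
$$
X_s+t^2X_n\in\mathfrak f(\lambda(t)\sigma)
=\mathfrak f(\sigma_0+\lambda(t)\nu).
$$
If $X_s=0$, we divide the left hand side by $t^2$. In either case,
letting $t\to0$ gives $X'\in\mathfrak f(\sigma_0+\nu')$.

The group $\bL=\mathbf T\cdot\rho(SL(2,\C))$ is reductive and fixes
$\nu'$, and its Lie algebra contains $X'$. Put $\mathbf Z=Z_\bH(\bL)$
and choose a closed orbit $\mathbf Z\mu$ in $\overline{\mathbf Z\nu'}$.
The vector $\mu$ is fixed by $\bL$, so $\bH\mu$ is closed by (C). It is
also $\bH$--null, so $\mu=0$. Now $\mathbf Z$ fixes both $X'$ and
$\sigma_0$, and therefore $X'\in\mathfrak f(\sigma_0+z\nu')$ for all
$z\in\mathbf Z$. Since $0\in\overline{\mathbf Z\nu'}$, we conclude that
$X'\in\mathfrak f(\sigma_0)$.
\end{proof}

The hypothesis of the next result holds whenever $\g$ is algebraic. In
particular, it holds for all structures defined by tensors or by
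projective varieties.

\begin{thm}\label{arbitrary}
Suppose that $\g$ is spanned by its semisimple and its nilpotent
elements. Then $G$--structures admit a natural connection if and only if
$\g$ is contained in a completely reducible subalgebra
$\fk\subset\hat\g$ which is normalized by $G$ and has $\fk^{(1)}=0$.
\end{thm}
\begin{proof}
Necessity follows from Proposition \ref{linear} and Theorem \ref{hull}.
Conversely, by Lemma \ref{normalizer}, $\partial(V^*\otimes\fk)$ has a
complement in $\cT$ which is invariant under the normalizer of $\fk$.
Projecting along this complement and inverting $\partial$ on
$V^*\otimes\fk$ defines a splitting for $G$.
\end{proof}

\subsection{Compatible connections}\label{3.4}
By a \textit{nil ideal} we mean an ideal of $\g$ all of whose elements
are nilpotent maps on $V$. Sums of nil ideals are nil. So $\g$ has a
non--zero nil ideal if and only if $\g_\C$ has one.

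Suppose that $\g$ has no non--zero nil ideal. The bracket of $\g$ with
its radical is a nil ideal by Lie's theorem, so it vanishes. Thus
$\g=\mathfrak s\oplus\mathfrak z$ with $\mathfrak s$ semisimple and
$\mathfrak z$ the center. For $X\in\mathfrak z$, the maps $X_s$ and
$X_n$ are polynomials in $X$. They therefore commute with $\g$ and with
the Jordan parts of all other central elements. The map $X\mapsto X_s$
is linear on $\mathfrak z$, and it is injective since its kernel is a
nil ideal. We obtain a completely reducible subalgebra
$$
\tilde\g:=\mathfrak s\oplus\{X_s:X\in\mathfrak z\}\subset\hat\g
$$
and an isomorphism $\pi:\g\to\tilde\g$, which is the identity on
$\mathfrak s$ and takes semisimple parts on $\mathfrak z$. The
normalizer $\tilde N$ of $\tilde\g$ in $\hat G$ contains the image of
$G$. If $\g$ is algebraic, then $\tilde\g=\g$.

\begin{lemma}\label{transfer}
Suppose that $\g$ has no non--zero nil ideal and that
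$\tilde\g^{(1)}=0$. Then $\g^{(1)}=0$, and each $\tilde N$--invariant
complement $\cN$ to $\partial(V^*\otimes\tilde\g)$ in $\cT$ is a
normalization condition for $G$.
\end{lemma}
\begin{proof}
Let $\tilde\sigma:\cT\to V^*\otimes\tilde\g$ be the left inverse to
$\partial$ with kernel $\cN$. We must show that
$\tilde\sigma\partial:V^*\otimes\g\to V^*\otimes\tilde\g$ is bijective.
Write $\pi^{-1}(Y)=Y+\beta(Y)$. Then the claim is that the endomorphism
$$
\Psi=\id+\tilde\sigma\circ\partial\circ(\id\otimes\beta)
$$
of $V^*\otimes\tilde\g$ is invertible, and we may complexify to check
this.

The image of $\beta$ is an abelian algebra of nilpotent maps which
centralize $\tilde\g$. It therefore lies in the nilradical of a Borel
subalgebra of the complexified centralizer of $\tilde\g$ in $\hat\g$. By
Lemma \ref{normalizer}, the complex centralizer is reductive. So it has
a one--parameter subgroup $\lambda$ with $\Ad(\lambda(t))\circ\beta\to0$
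for $t\to0$. The maps $\tilde\sigma$ and $\partial$ commute with
$\lambda(t)$, which acts trivially on $\tilde\g$. Hence
$$
\lambda(t)\Psi\lambda(t)^{-1}=\id+\tilde\sigma\circ\partial\circ
\bigl(\id\otimes(\Ad(\lambda(t))\circ\beta)\bigr)\longrightarrow\id .
$$
This shows that $\det\Psi=1$.
\end{proof}

\begin{thm}\label{compatible}
For any Lie group $G$ with an infinitesimally injective representation
on $V$, the following are equivalent.

(a) $G$--structures admit a natural compatible connection.

(b) $\g^{(1)}=0$ and there is a normalization condition.

(c) $\g$ has no non--zero nil ideal and $\tilde\g^{(1)}=0$.

\noindent
In particular, (a) depends only on the subalgebra
$\g_\C\subset\gl(V_\C)$.
\end{thm}
\begin{proof}
The equivalence of (a) and (b) was shown in Section \ref{2}. Lemmas
\ref{normalizer} and \ref{transfer} show that (c) implies (b). So let
$\sigma$ be a strict splitting. For dual bases $\{e_i\}$ and $\{e^i\}$,
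the formula
$$
p(X)=\tfrac1n\textstyle\sum_i
\bigl(\sigma\partial(e^i\otimes X)\bigr)(e_i)
$$
defines a $\g$--equivariant projection $p:\gl(V)\to\g$.

We exclude nil ideals by a familiar argument, compare with
\cite{Jacobson} and \cite{KSW}. Suppose that $X\neq0$ lies in a nil
ideal $\mathfrak i$. Choose $Y,Z\in\gl(V)$ with $[X,Y]=Z$ and
$[Z,X]=2X$. Then $p(Z)=[X,p(Y)]$ lies in $\mathfrak i$, so it is
nilpotent. This contradicts $[p(Z),X]=2X$.

Hence $\tilde\g$ is defined. Since $\mathfrak s$ is spanned by
semisimple maps, $\tilde\g$ is spanned by semisimple parts of elements
of $\g$. It is thus contained in the algebra $\fk$ of Theorem
\ref{hull}, and $\tilde\g^{(1)}=0$.
\end{proof}

\subsection{The list of obstructions}\label{3.5}
The condition on $\tilde\g$ can be made explicit using the following
classical result, see \cite{KN}. Let $0\neq\mathfrak a\subset\gl(W)$ be
an irreducible complex linear Lie algebra. Then $\mathfrak a^{(1)}\neq0$
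if and only if $\mathfrak a$ is one of $\mathfrak{sl}(W)$, $\gl(W)$,
$\fsp(W)$, $\csp(W)$, or there is a graded complex simple Lie algebra
$W\oplus\mathfrak a\oplus W^*$ with degrees $-1,0,1$. In the last case,
$\mathfrak a$ contains the identity. We refer to this as
\textit{Cartan's list}.

\begin{prop}\label{list}
A completely reducible algebra $\fk\subset\gl(V)$ has $\fk^{(1)}\neq0$
if and only if there are an ideal $\mathfrak a\subset\fk_\C$ and a
decomposition $V_\C=W\oplus W'$ such that $\mathfrak a$ acts trivially
on $W'$ and acts on $W$ as a member of Cartan's list.
\end{prop}
\begin{proof}
The condition is clearly sufficient. Conversely, decompose
$V_\C=\bigoplus V_i$ into irreducibles and take
$0\neq A\in\fk_\C^{(1)}$. For $v\in V_i$ and $w\in V_j$ with $i\neq j$,
we get $A(v)w=A(w)v\in V_i\cap V_j=0$. Thus $A(V_i)$ lies in the ideal
$\mathfrak a_i$ of those elements which annihilate all $V_j$ with
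$j\neq i$. Choose $i$ with $A(V_i)\neq0$. Then
$\mathfrak a_i\subset\gl(V_i)$ has non--zero prolongation.

Since $\mathfrak a_i$ is a direct factor of $\fk_\C$, the space $V_i$ is
a sum of equivalent irreducible $\mathfrak a_i$--modules. If there were
two or more summands, no non--zero element of $\mathfrak a_i$ could
annihilate all but one of them. The argument just given would then show
that $\mathfrak a_i^{(1)}=0$. So $\mathfrak a_i$ is irreducible on
$W=V_i$.
\end{proof}

\section{Canonical connections in the conformally symplectic case}\label{4}

From now on, $(V,b)$ is symplectic of dimension $n\geq4$, and $G$ maps
to $\hat G=CSp(V)$.

\subsection{The normalization condition}\label{4.1}
Define $\chi:\csp(V)\to\R$ by $b(Xv,w)+b(v,Xw)=\chi(X)b(v,w)$. This is a
non--zero multiple of the trace. For $\fk\subset\csp(V)$ we put
$\fk^0=\fk\cap\fsp(V)$. Define $\gamma:\cT\to\Lambda^3V^*$ by
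$$
\gamma(T)(x,y,z)=b(T(x,y),z)+b(T(y,z),x)+b(T(z,x),y).
$$
Collecting terms in the cyclic sum shows that
\begin{equation}\label{gamma}
\gamma(\partial A)=(\chi\circ A)\wedge b
\qquad\text{for }A\in V^*\otimes\csp(V).
\end{equation}
Wedging one--forms with $b$ is injective, and
$\Lambda^3V^*=(V^*\wedge b)\oplus\Lambda^3_0V^*$, where the second
summand is the tracefree part. Put $\cK=\ker\gamma$. Let $\cB$ and $\cA$
consist of those $T$ for which $b(T(\cdot,\cdot),\cdot)$ lies in
$V^*\wedge b$ and in $\Lambda^3_0V^*$, respectively. Then
$$
\cT=\cK\oplus\cB\oplus\cA
$$
is a $CSp(V)$--invariant decomposition.

A \textit{symplectic ideal} of $\fk_\C$ is an ideal of the form
$\fsp(W)$, where $W\subset V_\C$ is a non--zero symplectic subspace and
$\fsp(W)$ acts trivially on $W^\perp$.

\begin{thm}\label{algebraic}
The following are equivalent.

(a) $\g^{(1)}=0$ and there is a normalization condition.

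(b) $\g_\C$ has no non--zero nil ideal and no symplectic ideal.

\noindent
If they hold, then there is a $G$--invariant subspace $\cH\subset\cK$
for which
$$
\cN=\begin{cases}\cH\oplus\cA&\text{if }\g\not\subset\fsp(V),\\
\cH\oplus\cB\oplus\cA&\text{if }\g\subset\fsp(V)\end{cases}
$$
is a normalization condition. If $\g$ is algebraic, one may take
\begin{equation}\label{H}
\cH=\{T\in\cK:\ \tr(X\circ T(v,\cdot))=0
\text{ for all }X\in\g^0,\ v\in V\}.
\end{equation}
\end{thm}
\begin{proof}
A symplectic ideal has non--zero prolongation, so (a) implies (b) by
Theorem \ref{compatible}. Conversely, assume (b) and suppose that
$\tilde\g^{(1)}\neq0$. By \eqref{gamma}, this is also the prolongation
of the completely reducible algebra $\tilde\g^0$. Proposition \ref{list}
provides an ideal $\mathfrak a\subset\tilde\g^0_\C$ and a decomposition
$V_\C=W\oplus W'$. Here $W=\mathfrak aV_\C$, and $W'$ is the joint
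kernel of $\mathfrak a$. Since $\mathfrak a$ preserves $b$, we get
$W'=W^\perp$. So $W$ is symplectic and $\mathfrak a\subset\fsp(W)$. In
particular $\id_W\notin\mathfrak a$, and Cartan's list leaves only
$\mathfrak a=\fsp(W)$. This is simple, so it is an ideal of
$\mathfrak s_\C$ and hence of $\g_\C$, which contradicts (b). Thus
$\tilde\g^{(1)}=0$, and (a) follows from Theorem \ref{compatible}.

By \eqref{gamma}, $\partial(V^*\otimes\tilde\g^0)\subset\cK$. Lemma
\ref{normalizer} allows us to choose an $\tilde N$--invariant complement
$\cH$ to this subspace in $\cK$. Note that
$\chi(\tilde\g)=\chi(\g)$. If this is zero, then $\cN$ is obviously a
complement to $\partial(V^*\otimes\tilde\g)$. Otherwise \eqref{gamma}
shows that $\gamma$ maps $\partial(V^*\otimes\tilde\g)$ onto
$V^*\wedge b$ with kernel $\partial(V^*\otimes\tilde\g^0)$. As $\gamma$
maps $\cA$ isomorphically onto $\Lambda^3_0V^*$, the same conclusion
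holds. By Lemma \ref{transfer}, $\cN$ is a normalization condition for
$G$.

If $\g$ is algebraic, then $\g=\tilde\g$, and $\g^0$ is algebraic and
completely reducible. By Mostow's theorem \cite{Mostow}, $\g^0$ is
closed under transposition for some positive definite inner product on
$V$. As in \cite{SV}, the induced inner product of
$\partial(\alpha\otimes X)$ and $T$ is a fixed non--zero multiple of
$\tr(X^t\circ T(\alpha^\sharp,\cdot))$. So \eqref{H} is the orthogonal
complement of $\partial(V^*\otimes\g^0)$ in $\cK$, and it is visibly
$\tilde N$--invariant.
\end{proof}

\subsection{The canonical connection}\label{4.2}
For a nowhere vanishing local section $\tau$ of $\ell$, write
$$
d\tau=\varphi_\tau\wedge\tau+(d\tau)_0
$$
with $(d\tau)_0$ tracefree. The one--form $\varphi_\tau$ is the Lee form
of $\tau$. For $n\geq6$, the line bundle $\ell$ is conformally
symplectic if and only if $(d\tau)_0=0$ for all $\tau$, see
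\cite[Proposition 2.1]{CS}.

\begin{cor}\label{main}
Let $G$ be any Lie group with an infinitesimally injective homomorphism
to $CSp(V)$, where $\dim V\geq4$.

(i) $G$--structures admit a natural compatible connection if and only if
$\g_\C$ has no non--zero nil ideal and no symplectic ideal. If this
condition fails, there is no such connection even on the class of
structures for which $\ell$ is conformally symplectic.

(ii) If the condition holds, then each $G$--structure has a unique
compatible connection $\nabla$ whose torsion $T$ lies in the bundle
induced by the space $\cN$ of Theorem \ref{algebraic}. The component
$T_a$ of $T$ in $\cA$ depends only on $\ell$ and is given by
$3\tau(T_a(\cdot,\cdot),\cdot)=(d\tau)_0$.

(iii) If moreover $\g\not\subset\fsp(V)$, then $T=T_h+T_a$ with $T_h$ in
$\cH$, and $\nabla\tau=\varphi_\tau\otimes\tau$. The structure $\ell$ is
conformally symplectic if and only if $T_a=0$ and $\nabla$ is flat on
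$\ell$. In that case, the local parallel sections of $\ell$ are exactly
the closed ones.

(iv) If instead $\g\subset\fsp(V)$, then $T=T_h+T_b+T_a$ with $T_b$ in
$\cB$. The connection is flat on $\ell$, and each local parallel section
satisfies $d\tau=3\tau((T_b+T_a)(\cdot,\cdot),\cdot)$.
\end{cor}
\begin{proof}
Part (i) and the first claim in (ii) follow from Proposition
\ref{linear}, Theorem \ref{algebraic} and the construction of
$\nabla^\sigma$. Compatibility implies that $\nabla\tau=\psi\otimes\tau$
for a one--form $\psi$. Expressing the exterior derivative through
$\nabla$ gives
$$
d\tau(\xi,\eta,\zeta)=(\psi\wedge\tau)(\xi,\eta,\zeta)
+\textstyle\sum_{\mathrm{cyc}}\tau(T(\xi,\eta),\zeta).
$$
The component $T_h$ does not contribute to the cyclic sum. The
components in $\cB$ and $\cA$ contribute its trace part and its
tracefree part, respectively. Taking tracefree parts completes (ii).

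In case (iii) there is no component in $\cB$, so $\psi=\varphi_\tau$.
Hence $\tau$ is closed if and only if $\nabla\tau=0$ and $T_a=0$, which
implies the remaining claims. In case (iv), $\g$ acts trivially on
$\R b$. So every compatible connection is flat on $\ell$, and the
displayed formula applies with $\psi=0$.
\end{proof}

\subsection{Relation to PACS--structures}\label{4.3}
Let $\mathfrak l=\mathfrak l_{-2}\oplus\dots\oplus\mathfrak l_2$ be a
contact grading of a real simple Lie algebra which is not of type $C_n$.
The PACS--structures of \cite{CS} are the case $V=\mathfrak l_{-1}$ and
$\g=\mathfrak l_0$. This $\g$ is algebraic and completely reducible, and
it contains $\id$.

We need two facts from \cite[Theorem 4.3]{CS} and its proof. They
concern the subspace $\ker\square\subset\cK$ of harmonic elements for
the Kostant Laplacian. First, $\g^{(1)}=0$ and $\ker\square\oplus\cA$ is
a normalization condition. We denote the resulting connection by
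$\nabla^{CS}$. Second, by Kostant's theorem \cite{Kostant}, the
irreducible components of $\ker\square$ have multiplicity one in the
cochain complex $C^*(\mathfrak l_-,\mathfrak l)$. Since
$V^*\otimes\g\subset C^1(\mathfrak l_-,\mathfrak l)$, this gives
\begin{equation}\label{mult}
\Hom_\g(\ker\square,V^*\otimes\g)=0 .
\end{equation}

\begin{prop}\label{pacs}
For PACS--structures, the space \eqref{H} equals $\ker\square$, so the
connection of Corollary \ref{main} is $\nabla^{CS}$. The natural
compatible connections on PACS--structures are exactly
$$
\nabla^{CS}+\Phi(T_a),\qquad\Phi\in\Hom_G(\cA,V^*\otimes\g).
$$
On the class of PCS--structures, $\nabla^{CS}$ is the only natural
compatible connection.
\end{prop}
\begin{proof}
By \eqref{mult}, every strict splitting $\sigma$ vanishes on
$\ker\square$. Apply this to the splitting with kernel $\cH\oplus\cA$.
We get $\ker\square\subset(\cH\oplus\cA)\cap\cK=\cH$, and the two spaces
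have the same dimension.

Since $\id\in\g$, Proposition \ref{linear} shows that any natural
compatible connection, of either class, equals $\nabla^\sigma$ for a
strict splitting $\sigma$. Computing $\nabla^\sigma$ from $\nabla^{CS}$
gives
$$
\nabla^\sigma=\nabla^{CS}-\sigma(T_h+T_a)=\nabla^{CS}-\sigma(T_a).
$$
Conversely, each $\Phi$ defines a natural compatible connection.
Finally, $T_a=0$ for PCS--structures.
\end{proof}

\subsection{Examples}\label{4.4}
Recall that a Lie algebra which contains a rank one map
$\alpha\otimes v$ has the non--zero element
$\alpha\otimes\alpha\otimes v$ in its prolongation.

\begin{example}
Let $V=\R^2\oplus\R^2$ be a sum of symplectic planes. Let $X$ act by an
infinitesimal rotation on the first plane and by a non--zero nilpotent
map on the second. The algebra $\g=\R X$ occurs in the list of
\cite[Theorem 1]{AS}. It has no non--zero nil ideal and no symplectic
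ideal, so Corollary \ref{main} gives a canonical compatible connection.
Any completely reducible algebra containing $\g$ contains the rank one
map $X_n$, and thus has non--zero prolongation. So the hypothesis on
$\g$ in Theorem \ref{arbitrary} cannot be dropped.
\end{example}

\begin{example}
Let $N\in\fsp(6,\R)$ be nilpotent with a single Jordan block, and let
$\g$ be the abelian algebra spanned by $N$ and $N^3$. The kernel of any
$A\in\g^{(1)}$, viewed as a map $V\to\g$, has dimension at least four.
This kernel is annihilated by all values of $A$. Since non--zero
elements of $\g$ have rank at least three, $\g^{(1)}=0$.

Nevertheless, these structures admit no natural connection of any kind.
Indeed, a completely reducible algebra $\fk\supset\g$ contains an
$\mathfrak{sl}_2$--triple $(N,Z,Y)$. In a suitable basis of $V$ we have
$Ne_i=e_{i-1}$ and $Ye_i=i(6-i)e_{i+1}$, and then
$$
[N^3,[Y,N^3]]=18N^5 .
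$$
This has rank one, so $\fk^{(1)}\neq0$ and Theorem \ref{arbitrary}
applies.
\end{example}

\begin{example}
In the conformally symplectic case, the proof of Theorem \ref{algebraic}
shows that one may replace $\tilde\g^{(1)}=0$ by $\g^{(1)}=0$ in
condition (c) of Theorem \ref{compatible}. For general linear groups
this is false. Let $X\in\gl(3,\R)$ be the sum of the identity on a line
and a non--zero nilpotent map on a complementary plane. Then $\g=\R X$
has no non--zero nil ideal, and $\g^{(1)}=0$ since $X$ has rank two. But
$X_s$ has rank one, so by Theorem \ref{hull} there is no natural
connection.
\end{example}

\end{document}
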